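# A short shooting proof of the Gómez-Reñasco–López-Gómez multiplicity conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feltrin, López-Gómez and Sampedro used degree theory and a blow-up analysis to prove that the Dirichlet problem for $-u''=\lambda u+a(x)u^p$ has at least $2^n-1$ positive solutions when $a$ has $n$ positive humps and $\lambda$ is sufficiently negative. We give a short proof based on two elementary comparison arguments and the intermediate value theorem. It needs no assumption on how $a$ vanishes at the ends of the humps, allows $a\equiv0$ between them, and gives an explicit threshold for $\lambda$.

## 1. Introduction

Let $p>1$ and consider

$$-u''=\lambda u+a(x)u^p\quad\text{in }(0,L),\qquad u(0)=u(L)=0. \tag{1}$$

### Known results

Suppose that $a$ is continuous, positive on $n$ intervals $(\sigma_i,\tau_i)$ with disjoint closures, and negative on the complementary open intervals. Gómez-Reñasco and López-Gómez [8] conjectured in 2000 that (1) has at least $2^n-1$ positive solutions for all sufficiently negative $\lambda$. Feltrin, López-Gómez and Sampedro [3, Theorem 1.1] proved this under the additional condition

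**(G)** On each $(\sigma_i,\tau_i)$, $a(x)=\rho_i(x)\operatorname{dist}(x,\{\sigma_i,\tau_i\})^{\gamma_i}$, where $\gamma_i>0$ and $\rho_i\in C([\sigma_i,\tau_i])$ is bounded away from zero near the endpoints.

Their proof obtains a priori bounds from a Liouville theorem and a blow-up analysis with four cases. It then uses a decay theorem of Fencl and López-Gómez [5], two homotopies for the Leray–Schauder degree, and the combinatorial degree argument of Feltrin and Zanolin [4]. I know of no other proof. The recent paper [9] relies on this one and retains (G).

Cubillos, López-Gómez and Tellini [2, Remark 2.2] conjectured the same lower bound for $p=3$ and symmetric Moore–Nehari weights, which equal $1$ on $n$ intervals and $0$ between them. As reported in [9, §1], López-Gómez, Muñoz-Hernández and Zanolin obtained three solutions for two positive intervals separated by a central zero interval.

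### What is new

We allow $a$ to be piecewise continuous, that is, continuous apart from finitely many jumps. Solutions are then $C^1$ and piecewise $C^2$, and relations involving $a$ or $u''$ are understood away from the jumps. If $a$ is continuous, solutions belong to $C^2([0,L])$. Our only other assumption is:

**(H)** There are points $0\le\sigma_1<\tau_1<\sigma_2<\dots<\sigma_n<\tau_n\le L$ such that $a\le0$ outside the *humps* $H_i=[\sigma_i,\tau_i]$, and $a$ has positive infimum on every compact subinterval of each $(\sigma_i,\tau_i)$.

**Theorem.** *Assume (H) and fix $\rho>0$. There is $\lambda_c<0$ such that, for every $\lambda<\lambda_c$ and every nonempty $\mathcal I\subseteq\{1,\dots,n\}$, problem (1) has a solution $u$, positive on $(0,L)$, with*

$$\max_{H_i}u>\rho\quad\text{for }i\in\mathcal I,\qquad \max_{H_i}u<\rho\quad\text{for }i\notin\mathcal I.$$

*In particular, (1) has at least $2^n-1$ positive solutions for every $\lambda<\lambda_c$.*

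Every weight considered in [3] satisfies (H). The theorem therefore contains [3, Theorem 1.1], together with the labelling of solutions by subsets obtained there. It also removes (G) and proves the lower bound conjectured in [2] for every $n$. Section 5 makes the threshold explicit.

The main contribution is the proof, which occupies Sections 2–4. Beyond calculus, it uses only existence, uniqueness and continuous dependence for a globally Lipschitz ordinary differential equation. Its key observation is that a solution of height $\rho$ midway between two humps enters the next hump too high to stay positive there.

Several ingredients have precedents. Shooting across successive humps was used by Gaudenzi, Habets and Zanolin [6, 7] for $\lambda=0$, $n=2,3$ and weights with a large negative part. Boscaggin, Dambrosio and Papini [1] used it iteratively for boundary blow-up problems. Combining concavity with Sturm comparison to get bounds is standard; compare [4]. A bound on the humps is used to control the solution between them in [2, Theorem 2.1]. Part (b) of our lemma is the observation behind [3, Lemma 2.2]. No result from these papers is used below.

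## 2. Set-up

Call the intervals $[\tau_j,\sigma_{j+1}]$, $1\le j<n$, the *gaps*. Let $m_j$ be the midpoint of the $j$-th gap, and put $m_0=0$ and $m_n=L$. Thus $[m_{j-1},m_j]$ contains $H_j$ and meets no other hump.

Choose $h>0$ such that every hump and every gap has length at least $8h$. Let $A=\sup a$, and let $c>0$ be the infimum of $a$ on $\bigcup_i[\sigma_i+h,\tau_i-h]$. Write $\lambda=-k^2$ with $k>0$, and set

$$B=\Big(\frac{k^2+\pi^2/h^2}{c}\Big)^{1/(p-1)},\qquad R=\rho\cosh(4kh).$$

Since $B$ grows only like a power of $k$, all sufficiently large $k$ satisfy

$$A\rho^{p-1}<k^2\qquad\text{and}\qquad 2B\cosh(2kh)<R. \tag{2}$$

We prove the conclusion of the theorem whenever (2) holds. Note that $R>\rho$ and $R>B$.

Let $T(u)=\min\{\max\{u,0\},R\}$. For $s\ge0$, let $u_s$ solve

$$u''=\big(k^2-a(x)T(u)^{p-1}\big)u,\qquad u(0)=0,\quad u'(0)=s. \tag{3}$$

This is the equation in (1) as long as $0\le u\le R$. The function $u\mapsto T(u)^{p-1}u$ is nonnegative and globally Lipschitz. Hence $u_s$ exists on $[0,L]$, is unique, and depends continuously on $s$ in the uniform norm. In particular $u_0\equiv0$, and the functions

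$$M_j(s)=\max_{[m_{j-1},m_j]}u_s,\qquad 1\le j\le n,$$

are continuous.

Let $u=u_s$ and $f=aT(u)^{p-1}u$, so that $u''=k^2u-f$. Variation of constants, applied to $t\mapsto u(x-t)+u(x+t)$, gives

$$u(x-t)+u(x+t)=2u(x)\cosh(kt)-\frac1k\int_{-t}^{t}\sinh\big(k(t-|r|)\big)f(x+r)\,dr .$$

Since $f\ge0$ in the humps and $f\le0$ in the gaps, we obtain

$$u(x-t)+u(x+t)\le 2u(x)\cosh(kt)\quad\text{if $[x-t,x+t]$ lies in a hump}, \tag{4}$$

$$u(x-t)+u(x+t)\ge 2u(x)\cosh(kt)\quad\text{if $[x-t,x+t]$ lies in a gap}. \tag{5}$$

## 3. Behaviour of a single shot

**Lemma.** *Let $s>0$ and $u=u_s$.*

- **(a)** *If $u$ has a zero in $(0,L]$, then $u$ is positive between $0$ and the first such zero and negative after it. Otherwise $u>0$ on $(0,L]$.*
- **(b)** *If $u$ has a positive local maximum at $x\in(0,L)$, then $x$ lies in a hump and $u(x)>\rho$.*
- **(c)** *If $u\ge0$ on $H_j$, then $u<R$ on $H_j$.*
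- **(d)** *If $1\le j<n$ and $u(m_j)\ge\rho$, then $M_{j+1}(s)>\rho$ and $u(m_{j+1})<0$.*
- **(e)** *If $1\le j\le n$ and $M_j(s)=\rho$, then $u(m_j)=\rho$.*
- **(f)** *If $s$ is large enough, then $M_1(s)>\rho$ and $u(m_1)<0$.*

*Proof.* (a) Since $s>0$, $u$ is positive just to the right of $0$. If $z$ is its first positive zero, uniqueness gives $u'(z)<0$, and then $u(x)=u'(z)\sinh(k(x-z))/k<0$ for $x>z$.

(b) Suppose that $x$ lies in no hump, or that $u(x)\le\rho$. Then $k^2-aT(u)^{p-1}>0$ near $x$, by (H) or by (2) respectively. So $u$ is strictly convex near $x$ and has no local maximum there.

(c) Let $y$ lie in the left half of $H_j$; the argument for the right half is the mirror image. On $K=[y+h,y+2h]$ we have $a\ge c$.

We claim that $u(x)\le B$ for some $x\in K$. Otherwise $T(u)>B$ on $K$, so $u''+(\pi/h)^2u<0$ there, by the definition of $B$. Two integrations by parts then give the contradiction

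$$0>\int_K\Big(u''(x)+\frac{\pi^2}{h^2}u(x)\Big)\sin\frac{\pi(x-y-h)}{h}\,dx=\frac\pi h\big(u(y+h)+u(y+2h)\big)\ge0 .$$

Take $x$ as in the claim and put $t=x-y\le2h$. Then $[x-t,x+t]\subseteq[y,y+4h]\subseteq H_j$, so (4) and (2) give

$$u(y)\le u(x-t)+u(x+t)\le2B\cosh(2kh)<R .$$

(d) By (a) and (c), $u(\tau_j)<R$. Applying (5) to the whole gap gives

$$u(\tau_j)+u(\sigma_{j+1})\ge2\rho\cosh(4kh)=2R .$$

Hence $M_{j+1}(s)\ge u(\sigma_{j+1})>R>\rho$. By (c), $u$ must be negative somewhere in $H_{j+1}$, and so $u(m_{j+1})<0$ by (a).

(e) By (b), the maximum $M_j(s)=\rho$ is not attained in $(m_{j-1},m_j)$. It is not attained at $m_{j-1}$ either: for $j=1$ we have $u(0)=0$, and for $j>1$ part (d) would give $M_j(s)>\rho$. So it is attained at $m_j$.

(f) Suppose $u(m_1)\ge0$, so that $u\ge0$ on $[0,m_1]$ by (a). Then $u$ is convex on $[0,\sigma_1]$, whence $u'(\sigma_1)\ge s$. On $H_1$ we have $0\le u<R$ by (c), and thus $u''\ge-AR^p$. Therefore

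$$R>u(\sigma_1+h)\ge sh-\tfrac12AR^ph^2,$$

which is false for large $s$. So $u(m_1)<0$ for large $s$. The maximum of $u$ on $[0,m_1]$ is then positive and interior, and it exceeds $\rho$ by (b). ∎

## 4. Proof of the theorem

Say that a slope $s\ge0$ is *dead at $x$* if $s=0$ or $u_s(x)<0$. By (a), such a slope is dead at every later point, and $u_s\le0$ on $[x,L]$.

Fix a nonempty $\mathcal I\subseteq\{1,\dots,n\}$. We construct nested open intervals $(0,\infty)\supset S_1\supset\dots\supset S_{n+1}$. The endpoints of $S_j$ are called $\alpha_j$ and $\beta_j$, and either may be the larger. For $j\le n$ they will satisfy

$$\alpha_j\text{ and }\beta_j\text{ are dead at }m_j,\qquad M_j(\alpha_j)<\rho<M_j(\beta_j). \tag{6}$$

For $j=1$, take $\alpha_1=0$ and take $\beta_1$ large, as in (f).

Suppose (6) holds for some $j\le n$. Keep one endpoint of $S_j$, namely

$$\alpha_{j+1}=\begin{cases}\beta_j&\text{if }j\in\mathcal I,\\ \alpha_j&\text{if }j\notin\mathcal I.\end{cases}$$

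By (6) and continuity, the set $\{s\in S_j:M_j(s)=\rho\}$ is nonempty and compact. Let $\beta_{j+1}$ be its point nearest to $\alpha_{j+1}$. Then $M_j-\rho$ has the same sign throughout $S_{j+1}$ as at $\alpha_{j+1}$, that is,

$$M_j>\rho\ \text{ on }S_{j+1}\ \text{ if }j\in\mathcal I,\qquad M_j<\rho\ \text{ on }S_{j+1}\ \text{ if }j\notin\mathcal I. \tag{7}$$

Moreover, by (6) and (e),

$$\alpha_{j+1}\text{ is dead at }m_j,\qquad u_{\beta_{j+1}}(m_j)=\rho. \tag{8}$$

If $j<n$, the first statement in (8) shows that $\alpha_{j+1}$ is dead at $m_{j+1}$ and $M_{j+1}(\alpha_{j+1})\le0$. By (d), the second shows that $\beta_{j+1}$ is dead at $m_{j+1}$ and $M_{j+1}(\beta_{j+1})>\rho$. This is (6) for $j+1$, so the construction continues up to $S_{n+1}$.

Since $\mathcal I$ is nonempty, $\alpha_{n+1}=\beta_{\max\mathcal I}>0$. Thus (8) with $j=n$ reads

$$u_{\alpha_{n+1}}(L)<0<\rho=u_{\beta_{n+1}}(L).$$

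By the intermediate value theorem, there is $s\in S_{n+1}$ such that $u=u_s$ vanishes at $L$. By (a), $u>0$ on $(0,L)$. Its maximum is attained in a hump by (b), so it is less than $R$ by (c). Hence $u$ solves (1).

It remains to read off the heights on the humps. The slope $s$ lies in every $S_{j+1}$, so (7) applies for all $j$. If $j\notin\mathcal I$, then $\max_{H_j}u\le M_j(s)<\rho$. If $j\in\mathcal I$, then $M_j(s)>\rho$, whereas $u(m_i)<\rho$ for all $i$, by (d) and the boundary conditions. The maximum $M_j(s)$ is therefore attained in $(m_{j-1},m_j)$, and so in $H_j$ by (b).

Different sets $\mathcal I$ give different solutions, and there are $2^n-1$ such sets. ∎

## 5. An explicit threshold

**Corollary.** *Assume (H), and let $h$, $A$ and $c$ be as in Section 2. Problem (1) has at least $2^n-1$ positive solutions whenever*

$$\lambda\le-\frac1{h^2}\Big(\pi+\frac{\log(2A/c)}{2(p-1)}\Big)^2 .$$

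*In particular, the threshold can be chosen independently of the values of $a$ outside the humps.*

*Proof.* Sections 2–4 use only (2), so $\rho$ may depend on $k$. Take $\rho=4Be^{-2kh}$. Then $R>2Be^{2kh}>2B\cosh(2kh)$, which is the second inequality in (2).

Since $c\le A$, the hypothesis gives $kh\ge\pi$, and hence $B^{p-1}\le2k^2/c$. It also gives

$$4e^{-2kh}\le4e^{-2\pi}\Big(\frac c{2A}\Big)^{1/(p-1)}<\Big(\frac c{2A}\Big)^{1/(p-1)}.$$

Therefore $A\rho^{p-1}<cB^{p-1}/2\le k^2$, which is the first inequality in (2). ∎

With this choice of $\rho$, the solution labelled by $\mathcal I$ is below $4Be^{-2kh}$ on every hump $H_i$ with $i\notin\mathcal I$. It is thus exponentially small there in $\sqrt{-\lambda}$.
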